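\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[authoryear,round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\dd}{\,\mathrm{d}}

\title{Private Private Information by Counting Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Independent signals about a common state cannot all be very informative.
He, Sandomirskiy and Tamuz showed that the undominated collections of such
signals correspond to the partitions of a cube that are determined by their
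projections. We give a short proof for any number of signals and any finite
number of states. It rests on Blackwell's garbling theorem and on the fact
that a homogeneous linear system with more unknowns than equations has a
nonzero solution. We also give a direct proof of their conjugacy criterion
for two signals and two states.
\end{abstract}

\section{Introduction}

A designer who informs several agents about a state may want them to learn
nothing about what the others were told. Their signals must then be
independent, or \emph{private private} in the terminology of
\citet*{HST}, henceforth HST. Such signals are \emph{Blackwell-Pareto optimal}
if, subject to independence, no agent can be better informed while all the
others remain at least as well informed.

For an example, let two agents each see one coordinate of a uniform point in
the unit square, and let the state record whether the point lies in a set $A$.
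If $A$ consists of the black cells of a $2\times2$ chessboard, neither agent
learns anything, which is far from optimal. Here the lengths of the horizontal
and vertical sections fail to identify $A$, because the white cells give the
same lengths. If $A$ is the triangle $\{x_1+x_2>1\}$, these lengths do identify
$A$, and the signals are optimal. HST discovered that the two properties always
go together. The purpose of this paper is to prove this simply.

\paragraph{Main Results.}
We prove the general theorem of HST: private private signals are optimal
exactly when they are equivalent to those generated by a \emph{partition of
uniqueness}. This is Theorem~\ref{thm:general} below, and it covers both their
Theorem~2 and its extension to $m$ states, their Theorem~5.

The original proof passes through nine lemmas. To show that uniqueness implies
optimality, it proves that a set of measures is weakly compact, applies the
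Krein--Milman theorem, and identifies the extreme points using a result of
\citet*{GKRS}. We replace all three steps by a count. A grid of $N^n$ points
has only $nN$ slices, so all but a small fraction of the probabilities on it can
be rounded to $0$ or $1$ without changing the sum over any slice. To show that
optimality implies uniqueness, the original proof uses secret sharing, the
isomorphism theorem for measure spaces, and superadditivity of mutual
information. We use one coin toss and a second moment.

For two signals and two states, Theorem~1 of HST says that optimality means
conjugacy of the two belief distributions. They derive it from the general
theorem and the description of planar sets of uniqueness by \citet{Lorentz}.
Our proof (Theorem~\ref{thm:conjugate} below) needs neither.

\paragraph{Applications.}
The argument for two signals also gives, in a few lines, the dominant
privacy-preserving recommendation of HST. No compactness argument is needed.

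\paragraph{More Related Literature.}
Both theorems are due to HST, and we keep several of their ideas: working with
fuzzy partitions, averaging two partitions with equal projections, handing
leftover randomness to one agent, and garbling a dominating structure and
observing that nothing was lost if the garbled signals still determine the
state.

That randomness can be removed without changing projections is known. It was
proved for two states by \citet{GKRS}, using extreme points, and in a mechanism
design setting with finitely many outcomes by \citet*{CHLS}. Our rounding step
on a single grid is the familiar one behind the Shapley--Folkman lemma
\citep{Starr} and the theorem of \citet{BF}. The point here is that running it
on all translates of finer and finer grids preserves a continuum of constraints
exactly. We have not seen this argument elsewhere, and we know of no earlier
proof of Theorem~\ref{thm:general} besides that of HST.

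The inequality behind our proof of Theorem~\ref{thm:conjugate} is classical. It
is the easy half of the existence criteria of \citet{Lorentz}, \citet{Gale} and
\citet{Ryser}. \citet{Cichomski} relates conjugate partitions to independent
beliefs, and \citet{SY} prove a more general bound for posterior means.
\citet{YY} build on \citet{GKRS} to identify conjugate pairs as the extreme
points among pairs of monotone projections. We only add that the easy half,
together with the fact that conjugation reverses the convex order, already
yields both directions of the theorem.

\section{Model}

The state $\omega$ takes values in $\Omega=\{0,\dots,m-1\}$, each with positive
probability. We view $\Delta(\Omega)$ as the simplex in $\R^m$ whose vertices
are the unit vectors $e_0,\dots,e_{m-1}$. A signal $s$ is a random variable
with values in any measurable space, and its belief is
$p(s)=\E[e_\omega\mid s]$. A signal $t$ \emph{Blackwell dominates} $s$ if
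$\E[\varphi(p(t))]\ge\E[\varphi(p(s))]$ for all convex
$\varphi\colon\Delta(\Omega)\to\R$.

Fix $n\ge2$. A \emph{private private structure}, or just a \emph{structure}, is
a tuple $\cI=(\omega,s_1,\dots,s_n)$ whose signals are independent. Only the
joint distribution of the tuple matters.

\begin{definition}
The structure $(\omega,t_1,\dots,t_n)$ \emph{dominates}
$(\omega,s_1,\dots,s_n)$ if each $t_i$ Blackwell dominates $s_i$. Two
structures are \emph{equivalent} if each dominates the other. A structure is
\emph{Blackwell-Pareto optimal} if it is equivalent to every structure that
dominates it.
\end{definition}

Structures with the same belief distributions are equivalent, and equivalence
preserves optimality. We will use the garbling description of the Blackwell
order, which concerns a single agent.

\begin{theorem*}[\citealp{Blackwell51,Blackwell53}]
Suppose that $t$ Blackwell dominates a signal $s$ with values in $[0,1]$, and
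let $r$ be uniform on $[0,1]$ and independent of $(\omega,t)$. Then there is a
measurable function $\gamma$ such that $(\omega,\gamma(t,r))$ has the same
distribution as $(\omega,s)$.
\end{theorem*}

\section{Optimal Structures and Conjugate Distributions}\label{sec:two}

Let $m=n=2$, and identify a belief with the probability that it gives to
$\omega=1$. For a cumulative distribution function $F$ on $[0,1]$, the quantile
function and the \emph{conjugate} are
\[
F^{-1}(x)=\min\{y\in[0,1]:F(y)\ge x\},\qquad \hat F(x)=1-F^{-1}(1-x).
\]

\begin{theorem}[HST]\label{thm:conjugate}
A structure with a binary state and two signals, whose beliefs have
distributions $F$ and $G$, is Blackwell-Pareto optimal if and only if
$G=\hat F$.
\end{theorem}

Write $F\preceq F'$ if $\int\varphi\dd F\le\int\varphi\dd F'$ for all convex
$\varphi$. Call $(F,G)$ \emph{feasible} if it is the pair of belief
distributions of some structure, whose prior is then their common mean. The
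theorem holds because $\hat F$ is the best partner that $F$ can have, and this
partner gets worse as $F$ gets better.

\begin{proposition}\label{prop:partner}
Let $F$ be a distribution on $[0,1]$ with mean in $(0,1)$.
\begin{enumerate}
\item[(a)] The pair $(F,\hat F)$ is feasible.
\item[(b)] If $F\preceq F'$, then $\widehat{F'}\preceq\hat F$.
\item[(c)] If $(F,G)$ is feasible, then $G\preceq\hat F$.
\end{enumerate}
\end{proposition}

Privacy enters part (c) in a simple way. If an event defined by $s_2$ has
probability $v$, the first agent gives it probability $v$ whatever she sees.
She therefore gives probability at most $\min\{p(s_1),v\}$ to its occurring
together with $\omega=1$. The proposition and the theorem are proved in
Appendix~\ref{app:conjugate}.

\section{Optimal Structures and Partitions of Uniqueness}

We return to general $m$ and $n$. A \emph{fuzzy partition} is a Borel map
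$g\colon[0,1]^n\to\Delta(\Omega)$. Its \emph{projections} are
\[
g_i(x_i)=\int_{[0,1]^{n-1}}g(x_i,x_{-i})\dd x_{-i},\qquad i=1,\dots,n.
\]
Functions that agree almost everywhere are regarded as equal. In the structure
$\cI_g$ \emph{associated} with $g$, the vector $s=(s_1,\dots,s_n)$ is uniform on
the cube and the state is drawn from $g(s)$. Its beliefs are $p(s_i)=g_i(s_i)$.

A \emph{partition} is a fuzzy partition $a$ whose values are vertices. It
divides the cube into the sets $A_k=\{x:a(x)=e_k\}$, and $a_i$ lists the
measures of their sections.

\begin{definition}
A partition $a$ is a \emph{partition of uniqueness} if no other partition has
the projections $a_1,\dots,a_n$.
\end{definition}

For $m=2$ this says that $A_1$ is a \emph{set of uniqueness}: no other set has
the same projections.

\begin{theorem}[HST]\label{thm:general}
For any $n\ge2$ and any finite state space, a structure is Blackwell-Pareto
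optimal if and only if it is equivalent to $\cI_a$ for some partition of
uniqueness $a$.
\end{theorem}

The proof is in Appendices~\ref{app:lemmas} and~\ref{app:general}, and we
describe the idea here. Every structure is equivalent to some $\cI_g$. Wherever
$g$ hesitates between two states, we can let a fair coin tilt the odds and show
the coin to the first agent. This helps her and costs the others nothing. So if
$\cI_g$ is optimal, then $g$ is a partition, and so is every fuzzy partition
with the same projections. Uniqueness follows, since the average of two
different partitions is not a partition.

In the other direction, take a structure that dominates $\cI_a$ and garble its
signals down to those of $\cI_a$. The result is $\cI_g$ for some $g$ with the
projections of $a$. In it, $a$ predicts the state correctly with probability
$\int\langle g,a\rangle$. We round $g$ to a partition while preserving its
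projections and this one further number. By uniqueness, the rounded partition
is $a$, so the number is $1$. Thus the garbled signals determine the state, and
independence then shows that the garbling lost nothing.

\section{Application to Privacy-Preserving Recommendations}

Let the state be binary, and let $s_1$ be a sensitive attribute whose joint
distribution with $\omega$ is given. A recommendation preserves privacy if it
is independent of $s_1$.

\begin{corollary}[Theorem 4 of HST]
Let $F$ be the distribution of $p(s_1)$. There is a privacy-preserving
recommendation that has belief distribution $\hat F$ and Blackwell dominates
all the others.
\end{corollary}

We use the construction of HST, reflected. Draw $s_2$ uniformly from
$[0,p(s_1)]$ when $\omega=1$, and from $[p(s_1),1]$ when $\omega=0$. Given
$s_1$, this signal is uniform on $[0,1]$, so it preserves privacy. Almost
surely, $\omega=1$ exactly when $s_2<p(s_1)$. Hence $p(s_2)=1-F(s_2)$, which
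has distribution $\hat F$ by \eqref{eq:law} below.
Proposition~\ref{prop:partner}(c) gives the dominance.

\appendix
\begin{center}
\textbf{\LARGE Appendix}
\end{center}

\section{Omitted Proofs}

\subsection{Preliminary Lemmas}\label{app:lemmas}

The first lemma is a routine change of variables.

\begin{lemma}\label{lem:cube}
Every structure is equivalent to $\cI_g$ for some fuzzy partition $g$.
\end{lemma}

\begin{proof}
Put $q_i=p(s_i)$, and write $\E[e_\omega\mid q_1,\dots,q_n]=f(q_1,\dots,q_n)$
for a Borel map $f$ into $\Delta(\Omega)$. The $q_i$ are independent, and
$\E[f(q_1,\dots,q_n)\mid q_i]=q_i$ by the tower property. Choose Borel maps
$\phi_i\colon[0,1]\to\Delta(\Omega)$ that carry Lebesgue measure to the
distribution of $q_i$. Then $g(x)=f(\phi_1(x_1),\dots,\phi_n(x_n))$ has
projections $g_i=\phi_i$, so $\cI_g$ has the given belief distributions.
\end{proof}

The second lemma is the count of equations.

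\begin{lemma}\label{lem:round}
For any fuzzy partition $g$ and any partition $a$, there is a partition $b$
with $b_i=g_i$ for all $i$ and $\int\langle b,a\rangle=\int\langle g,a\rangle$.
\end{lemma}

\begin{proof}
Call a point $x$ \emph{mixed} if $g(x)$ is not a vertex. We modify $g$ in
stages $N=1,2,\dots$, and only ever at points that are currently mixed.

At stage $N$, view $[0,1)^n$ as the disjoint union of the finite grids
\[
\Gamma_u=u+\bigl\{0,\tfrac1N,\dots,\tfrac{N-1}N\bigr\}^n,
\qquad u\in\bigl[0,\tfrac1N\bigr)^n.
\]
Each grid has $nN$ \emph{slices}, obtained by fixing one coordinate. The
\emph{totals} of a grid are the sums of the $m$ entries of $g$ over each slice,
together with the sum of $\langle g,a\rangle$ over the whole grid. There are
$K=mnN+1$ of them.

Suppose that a grid has more than $K$ mixed points. At each such point $x$,
pick two states $k_x\ne l_x$ to which $g(x)$ gives positive probability, and
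consider the change
\[
g(x)\ \longmapsto\ g(x)+c_x\,(e_{k_x}-e_{l_x}).
\]
Keeping the totals fixed imposes $K$ homogeneous linear equations on more than
$K$ unknowns $c_x$, so there is a nonzero solution. Apply the largest positive
multiple of it that leaves all entries of $g$ nonnegative. Entries that were
zero stay zero, and at least one more becomes zero. So after at most $mN^n$
such steps, the grid has at most $K$ mixed points.

Do this on every grid. The new $g$ is Borel: the choices in a step need depend
only on which entries of $g$ and $a$ vanish at the $N^n$ points, so we can fix
them in advance for each of these finitely many patterns, and the multiple is
then a minimum of finitely many ratios. The projections are unchanged, because
\[
g_i(x_i)=\int_{[0,1/N)^{n-1}}\ \sum_{y\in\Gamma_u:\,y_i=x_i}g(y)\dd u_{-i},
\qquad\text{where } u_i=x_i \bmod \tfrac1N.
\]
So is $\int\langle g,a\rangle$, which is the integral of the last total over
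$u$. In the same way, the set $D_N$ of points still mixed after stage $N$ has
measure
\[
\int_{[0,1/N)^n}\#(D_N\cap\Gamma_u)\dd u\ \le\ \frac{mnN+1}{N^n}.
\]

The sets $D_N$ decrease, and their measure tends to zero since $n\ge2$. Hence
almost every $x$ receives a vertex $b(x)$ at some stage and keeps it from then
on. By bounded convergence, $b$ has the original projections and the original
value of $\int\langle\,\cdot\,,a\rangle$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}\label{app:general}

\begin{proof}
\emph{Optimality implies uniqueness.}
By Lemma~\ref{lem:cube} we may assume that the optimal structure is $\cI_g$.
Fix states $k\ne l$, let $w(x)=\min\{g(x)(k),\,g(x)(l)\}$, and let
$w_1(x_1)=\int w(x)\dd x_{-1}$. Take $s$ uniform on the cube and an independent
fair sign $\sigma=\pm1$, and draw the state from
\[
g(s)+\sigma\,w(s)\,(e_k-e_l)\ \in\ \Delta(\Omega).
\]
The signals $(s_1,\sigma),s_2,\dots,s_n$ are independent. Forgetting $\sigma$
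gives back $\cI_g$, so by Jensen's inequality this structure dominates $\cI_g$.
By optimality the two are equivalent. The new first belief is
$g_1(s_1)+\sigma\,w_1(s_1)(e_k-e_l)$, so testing the equivalence on the convex
function $\|\cdot\|^2$ gives
\[
\int\|g_1\|^2=\E\bigl[\|p(s_1,\sigma)\|^2\bigr]=\int\|g_1\|^2+2\int w_1^2 .
\]
Thus $w_1=0$, and since $w\ge0$, also $w=0$ almost everywhere. As this holds
for all $k\ne l$, the map $g$ is a partition.

Let $b$ be any partition with the projections of $g$. Then $\cI_{(g+b)/2}$ is
equivalent to $\cI_g$, and hence optimal. By what we just proved, $(g+b)/2$ is
a partition, which forces $b=g$. So $g$ is a partition of uniqueness.

\medskip
\emph{Uniqueness implies optimality.}
Let $a$ be a partition of uniqueness, and let $(\omega,t_1,\dots,t_n)$ be a
structure that dominates $\cI_a$. Take $r_1,\dots,r_n$ uniform on $[0,1]$,
independent of each other and of $(\omega,t_1,\dots,t_n)$. Blackwell's theorem
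gives signals $s_i=\gamma_i(t_i,r_i)$ such that $s_i$ is uniform on $[0,1]$ and
$p(s_i)=a_i(s_i)$.

The pairs $(t_i,r_i)$ are independent, so $s=(s_1,\dots,s_n)$ is uniform on the
cube. The fuzzy partition defined by $g(s)=\E[e_\omega\mid s]$ therefore has
projections $g_i=a_i$. The partition $b$ of Lemma~\ref{lem:round} has these
projections too, so $b=a$, and
\[
\bP[e_\omega=a(s)]=\E\bigl[\langle e_\omega,a(s)\rangle\bigr]
=\int\langle g,a\rangle=\int\langle a,a\rangle=1.
\]
It follows that, almost surely,
\[
p(t_i)=\E[e_\omega\mid t_i,r_i]=\E[a(s)\mid t_i,r_i]=a_i(s_i).
\]
The first equality holds because $r_i$ is independent of $(\omega,t_i)$. The
last holds because $(t_i,r_i)$ determines $s_i$ and is independent of $s_{-i}$.
So the dominating structure has the same belief distributions as $\cI_a$, and
$\cI_a$ is optimal.
\end{proof}

\subsection{Proofs of Proposition~\ref{prop:partner} and
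Theorem~\ref{thm:conjugate}}\label{app:conjugate}

This subsection does not use the two previous ones. Recall that for
distributions on $[0,1]$ with equal means, it is enough to check $\preceq$ on
the functions $(y-c)_+$ with $c\in[0,1]$, as one sees by piecewise linear
interpolation. The integrals $\int(y-c)_+\dd F(y)=\int_c^1(1-F(t))\dd t$
determine $F$, so $\preceq$ is antisymmetric.

\begin{proof}[Proof of Proposition~\ref{prop:partner}]
(a) Let $s_1,s_2$ be independent and uniform on $[0,1]$. Let $\omega=1$ exactly
when $s_2<F^{-1}(s_1)$, or equivalently when $s_1>F(s_2)$. Then
$p(s_1)=F^{-1}(s_1)$ has distribution $F$, and $p(s_2)=1-F(s_2)$ has
distribution
\begin{equation}\label{eq:law}
\bP[1-F(s_2)\le y]=\bP[s_2\ge F^{-1}(1-y)]=\hat F(y).
\end{equation}
In particular, $\hat F$ is a distribution function with the same mean as $F$.

(b) By \eqref{eq:law}, and because $1-F$ is nonincreasing,
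\begin{align}
\int(y-c)_+\dd\hat F(y)
&=\int_0^1\bigl(1-F(t)-c\bigr)_+\dd t
=\max_{v\in[0,1]}\int_0^v\bigl(1-F(t)-c\bigr)\dd t\notag\\
&=\max_{v\in[0,1]}\Bigl(\int\min\{y,v\}\dd F(y)-cv\Bigr).\label{eq:dual}
\end{align}
Since $\min\{y,v\}$ is concave in $y$, replacing $F$ by $F'$ cannot increase
the last expression. The means are equal by (a), so
$\widehat{F'}\preceq\hat F$.

(c) Let $(\omega,s_1,s_2)$ have belief distributions $(F,G)$. Fix $c$, and put
$B=\{p(s_2)>c\}$ and $v=\bP[B]$. Independence gives $\bP[B\mid s_1]=v$, so
$\bP[\omega=1,\,B\mid s_1]\le\min\{p(s_1),v\}$. Therefore
\[
\int(y-c)_+\dd G(y)=\bP[\omega=1,\,B]-cv
\le\int\min\{y,v\}\dd F(y)-cv\le\int(y-c)_+\dd\hat F(y),
\]
where the last step is \eqref{eq:dual}. Both $G$ and $\hat F$ have the same
mean as $F$, so $G\preceq\hat F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:conjugate}]
By (a) and (c), the given structure is dominated by one with belief
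distributions $(F,\hat F)$. So if it is optimal, then $G=\hat F$.

Conversely, suppose that $G=\hat F$, and let a dominating structure have belief
distributions $(F',G')$. By (c) and (b),
\[
\hat F=G\preceq G'\preceq\widehat{F'}\preceq\hat F.
\]
Hence $G'=G$ and $\widehat{F'}=\hat F$. The second equality says that $F'$ and
$F$ have the same quantile function, so $F'=F$, and the two structures are
equivalent.
\end{proof}

\end{document}
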